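# A short proof of the posterior concentration rate for monotone densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Salomond showed that, for Dirichlet process and finite mixtures of uniform densities, the posterior concentrates around a bounded non-increasing density at the rate $(\log n/n)^{1/3}$. We give a short, self-contained proof, which also yields an exponential bound and almost sure convergence. It uses no sieve, entropy theorem, Kullback–Leibler neighbourhood or general contraction theorem. We absorb the largest observation into the prior and apply Hölder's inequality. A separate section settles a degenerate boundary case that the original statement includes but its proof does not treat. In that case the $L_1$ assertion is true and the Hellinger assertion is false.

## 1. Introduction

### 1.1 Setting

Rescaling $[0,L]$ to $[0,1]$ preserves the distances below, so we take $L=1$. Let $\mathcal F$ be the set of non-increasing, left-continuous probability densities on $(0,1]$. The data $X=(X_1,\dots,X_n)$ are i.i.d. from $f_0\in\mathcal F$, where $f_0\le M$ and hence $M\ge1$. Expectation under $f_0$ is $E_0$. Put
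$$H^2(f,g)=\int(\sqrt f-\sqrt g)^2,\qquad \epsilon_n=(\log n/n)^{1/3},\qquad u_\theta=\theta^{-1}\mathbf 1_{(0,\theta]}.$$
For densities, Cauchy–Schwarz gives $\|f-g\|_1\le 2H(f,g)$.

The prior $\Pi$ is the law of $f=\sum_jp_ju_{\theta_j}$. The atoms $\theta_j$ are i.i.d. with density $\alpha$ on $(0,1)$. They are independent of the weights, which are of one of two types.

* **Type I (Dirichlet process).** In Sethuraman's representation [11], $p_j=V_j\prod_{l<j}(1-V_l)$, where the $V_j$ are i.i.d. with density $A(1-v)^{A-1}$.
* **Type II (finite mixture).** Here $p_j=0$ for $j>K$. For $k\ge2$, the event $K=k$ has probability at least $e^{-ak\log k}$. Given this event, the weights have density at least $(c/k)^k\prod_jp_j^{a_j}$ on the simplex, where $a_j\ge0$ and $\sum_{j\le k}a_j\le ak$.

We assume that
$$\alpha(\theta)\ge c\,\phi_0(\theta)\,\phi_1(1-\theta)\qquad(0<\theta<1),\tag{1}$$
where each $\phi_i(d)$ is either $d^b$ or $e^{-b/d}$. In the second case we call the endpoint $i$ *exponential*. The constants $A,a,b,c$ are positive.

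These are the priors of [10, Theorem 1], with all three of its endpoint conditions (2a)–(2c). We have dropped its upper bounds on the prior. We have also made explicit two assumptions that its proof uses tacitly: the bound on $\sum a_j$, and a lower bound for $\alpha$ on the whole interval. Mere positivity of $\alpha$ is not enough, as §5.4 shows.

### 1.2 Results

**Theorem 1.** *Suppose that $f_0$ is Lipschitz near each exponential endpoint, if there is one. If $1$ is exponential, suppose also that $f_0(1)>0$. Then there is a constant $C$, depending only on the prior, such that for all large $n$*
$$E_0\,\Pi\big(H(f,f_0)\ge C\sqrt M\,\epsilon_n\mid X\big)\le e^{-n\epsilon_n^2}.$$
*Hence the posterior concentrates almost surely at the rate $\epsilon_n$, in both Hellinger and $L_1$ distance.*

This gives all of [10, Theorem 1] except for one case of its final clause. That case needs a correction, and the next theorem settles it. Put $\rho_n=n^{-1/3}(\log n)^{1/2}$, so that $\epsilon_n=o(\rho_n)$.

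**Theorem 2.** *Suppose that $f_0$ is Lipschitz near each exponential endpoint, that $1$ is exponential, and that $f_0(1)=0$. The following limits hold almost surely.*

*(a) $\Pi(H(f,f_0)\ge C'\rho_n\mid X)\to0$ for some $C'$ depending on $f_0$ and the prior.*

*(b) The rate $\rho_n$ cannot be improved. Take $f_0(x)=2(1-x)$, $\alpha(\theta)\propto\theta e^{-2/(1-\theta)}$, and the Type II prior with $K-1\sim\mathrm{Poisson}(1)$ and uniformly distributed weights. Then $\Pi(H(f,f_0)\le c'\rho_n\mid X)\to0$ for some $c'>0$.*

*(c) Suppose also, as in [10, (2c)], that $\alpha(1-d)=O(e^{-b'/d})$ as $d\to0$, for some $b'>0$. Then $\Pi(\|f-f_0\|_1\ge C\sqrt M\epsilon_n\mid X)\to0$, with $C$ depending only on the prior.*

### 1.3 Previous work and what is new

Under these priors the Kullback–Leibler divergence from $f_0$ may be infinite almost surely. Following [7], Salomond [10] truncates the densities and adapts the theorem of Ghosal, Ghosh and van der Vaart [2]. His proof then needs a sieve, entropy bounds on shells, a recursive approximation scheme, a comparison of divergences from [3], and a Dirichlet small-ball estimate. As written, it gives convergence in probability and does not treat an exponential right endpoint.

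I know of no simpler proof for these priors. Donnet et al. [1] extend the result to intensities, and Jongbloed, van der Meulen and Pang [5] reuse its marginal likelihood bound. Two other papers avoid the support problem by changing the prior. Martin [9] uses a data-dependent prior together with Salomond's approximation lemma. Wang and Ghosal [13] add a uniform component to both the model and the truth, and apply [2]. For log-concave densities, [8] replaces entropy calculations by a concentration theorem for the maximum likelihood estimator.

Our proof of Theorem 1 occupies §§2–4 and rests on two observations.

1. The numerator of the posterior has an elementary bound that holds for **every** prior on $\mathcal F$. This removes the sieve, the shells and the entropy theorem.
2. We may therefore take as our prior the posterior given the **largest observation**. The cost of placing an atom beyond the data then cancels, and the denominator has a deterministic lower bound. This removes the truncation and the Kullback–Leibler analysis.

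Apart from the representation of the prior, this proof uses only Hölder's inequality and Dirichlet's integral over the simplex,
$$\int\prod_{j=1}^kq_j^{n_j}\,dq=\frac{\prod_jn_j!}{(\sum_jn_j+k-1)!}.\tag{2}$$

Several devices are borrowed. Fractional moments over a cover appear in [12]. The clipping in Lemma 3 comes from robust testing [4, 6]. Lemma 5 is a bound of the kind used in universal coding, and [9] contains a related expansion over labels. Approximating $\sqrt{f_0}$ from above, on a coarse mesh near an exponential endpoint, follows [10].

**Conventions.** The symbol $\mathbb E$ denotes integration over the prior with the data held fixed. The constant $C$ depends only on the prior and may change from line to line. The sample size $n$ is large; how large, and the constants in $O(\cdot)$, may depend on $f_0$. We fix an integer $m\in[n^{1/4},n^{1/2}]$, to be chosen later, and put
$$\eta=2\sqrt M/m.$$

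## 2. The numerator, for an arbitrary prior

**Lemma 3.** *There is a set $\Psi$ of at most $m^{4m}$ positive functions such that, for each $f\in\mathcal F$, some $\psi\in\Psi$ satisfies*
$$\int f\psi+\int f_0/\psi\le2-\tfrac12H^2(f,f_0)+2\eta^2.\tag{3}$$

*Proof.* Put $k_0=m$ and $k_i=\min\{m,\lfloor\sqrt{f(i/m^3)}/\eta\rfloor\}$ for $1\le i\le m^3$. This sequence is non-increasing, so it is determined by the $m$ numbers $\#\{i\ge1:k_i\ge j\}$, $1\le j\le m$. There are thus at most $(m^3+1)^m\le m^{4m}$ such sequences. We define $\psi$ from the sequence and $f_0$ alone.

At a point of the cell $((i-1)/m^3,i/m^3]$, write
$$s=\sqrt f,\qquad s_0=\sqrt{f_0},\qquad \Delta=s^2+s_0^2-s^2\psi-s_0^2/\psi.$$

Suppose that $k_{i-1}=k_i<m$ and $s_0>0$. Then $s\in[k_i\eta,(k_i+1)\eta]$. Let $v$ be the point of this interval nearest to $s_0$, and set $\psi=s_0/v$. Since $v$ lies between $s_0$ and $s$, and $|v-s|\le\eta$,
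$$\Delta=(v-s_0)^2+\frac{(v-s_0)(s^2-v^2)}v\ge(v-s_0)^2\ge\tfrac12(s-s_0)^2-\eta^2.$$

In all other cases set $\psi=1/2$, so that
$$\Delta=\tfrac12(s-s_0)^2+s_0(s-\tfrac32s_0).$$
The last term vanishes if $s_0=0$. It is nonnegative if $k_i=m$, because then $s\ge2\sqrt M\ge 2s_0$. There remain the cells with $k_{i-1}>k_i$, on which it is at least $-3M/2$. There are at most $m$ of these, of total length at most $m^{-2}$. Integrating $\Delta$ gives (3). ∎

**Lemma 4.** *Let $g\ge f_0$ be integrable and put $\bar g=g/\int g$. For every probability measure $\Lambda$ on $\mathcal F$, every $N\ge1$ and every $r>0$,*
$$E_0\Big(\int_{H(f,f_0)\ge r}\prod_{i\le N}\frac f{\bar g}(X_i)\,d\Lambda(f)\Big)^{1/3}\le m^{4m}\exp\Big\{-\frac N3\Big(\frac{r^2}2-2\eta^2-4H^2(g,f_0)\Big)\Big\}.$$

*Proof.* Let $B_\psi$ be the set of $f$ that satisfy (3) and $H(f,f_0)\ge r$. The cube root is subadditive, so it suffices to treat each $B_\psi$ separately. The integral over $B_\psi$ is the product of three factors:
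$$\int_{B_\psi}\prod_i\frac{f\psi}{f_0}(X_i)\,d\Lambda(f),\qquad\prod_i\frac1{\psi(X_i)},\qquad\prod_i\frac{f_0}{\bar g}(X_i).$$
By Hölder's inequality and Fubini's theorem, its expected cube root is at most
$$\sup_{f\in B_\psi}\Big(\int f\psi\cdot\int\frac{f_0}\psi\cdot\int\frac{f_0^2}g\cdot\int g\Big)^{N/3},$$
where $0/0=0$. Apply $x\le e^{x-1}$ to each of the four integrals. Then use (3) and
$$\int\frac{f_0^2}g+\int g-2=\int\frac{(g-f_0)^2}g\le4H^2(g,f_0),\tag{4}$$
which holds because $(\sqrt g+\sqrt{f_0})^2\le4g$. ∎

## 3. The denominator

Let $D=\mathbb E\prod_{i\le n}f(X_i)$. First we show that the weights may be chosen freely, at a polynomial cost per atom.

**Lemma 5.** *For $k\le n$, with $q$ ranging over probability vectors of length $k$,*
$$D\ge n^{-Ck}\,\mathbb E\max_q\prod_{i\le n}\sum_{j\le k}q_ju_{\theta_j}(X_i).$$

*Proof.* We may assume $k\ge2$. Fix the atoms and $q$, and expand both products. It suffices to show that $\mathbb E\prod_{j\le k}p_j^{n_j}\ge n^{-Ck}\prod_jq_j^{n_j}$ whenever $n_1+\dots+n_k=n$. Multinomial probabilities are at most $1$, so this follows from
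$$\mathbb E\prod_{j\le k}p_j^{n_j}\ge n^{-Ck}\,\frac{\prod_jn_j!}{n!}.$$

For Type II, round the $a_j$ up to integers and restrict to $K=k$. By (2), the left side is at least $n^{-Ck}\prod_j(n_j+a_j)!/(n+\sum_ja_j+k-1)!$, which is enough.

For Type I, put $A'=\lceil A\rceil$ and $N_j=n_j+\dots+n_k$, with $N_{k+1}=0$. The left side is $\prod_j\mathbb E\,V_j^{n_j}(1-V_j)^{N_{j+1}}$. By (2), the $j$th factor is at least
$$A\,\frac{n_j!\,(N_{j+1}+A'-1)!}{(N_j+A')!}\ge\frac A{(n+A')^{A'}}\cdot\frac{n_j!\,N_{j+1}!}{N_j!},$$
and the product telescopes. ∎

**A step majorant.** Divide $(0,1]$ into $m$ equal intervals, open on the left. Those that come within $1/\log n$ of an exponential endpoint are the *long cells*. Divide each of the others into $m$ equal *short cells*. On each cell $I$, define $g$ by
$$\sqrt g=\eta\,\big(1+\lceil\sup\nolimits_I\sqrt{f_0}/\eta\rceil\big).$$
Then $\sqrt g$ is non-increasing, with values in $\{\eta,2\eta,\dots,m\eta\}$. So its set $J$ of jumps in $(0,1)$ has fewer than $m$ points, and $\bar g=g/\int g$ satisfies $\bar g(1)\ge m^{-2}$.

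Let $\omega_I$ be the oscillation of $\sqrt{f_0}$ on $I$. Then $\eta\le\sqrt g-\sqrt{f_0}\le2\eta+\omega_I$ on $I$, and $\sum\omega_I^2\le(\sum\omega_I)^2\le M$. Hence
$$H^2(g,f_0)\le8\eta^2+\frac{2M}{m^2}+\frac2m\sum_{I\text{ long}}\omega_I^2.\tag{5}$$

Let $\pi(t)=\mathbb Ef(t)=\mathbb Eu_{\theta_1}(t)$. This is positive and finite for $0<t<1$.

**Lemma 6.** *If $X_n=\max_iX_i$, then $D\ge n^{-Cm}\,\pi(X_n)\prod_{i<n}\bar g(X_i)$.*

*Proof.* For $x\in J$ let $U_x=[x,x+n^{-2}]$. Let $d(x)$ be the distance from $x$ to the nearest exponential endpoint, with $d(x)=\infty$ if there is none. Since $1/n\le x\le1-1/n$, condition (1) gives $-\log\alpha(U_x)\le C(\log n+1/d(x))$. Points of $J$ with $d(x)<1/\log n$ are multiples of $1/m$. Thus $\sum_{x\in J}1/d(x)\le m\log n+2\sum_{j\le m}m/j$, and
$$\prod_{x\in J}\alpha(U_x)\ge n^{-Cm}.\tag{6}$$

Write $\bar g=\sum_{j\le k}q_ju_{x_j}$, where $x_1=1$, $\{x_2,\dots,x_k\}=J$ and $q_1=\bar g(1)$. Put $h=\sum_{j\le k}q_ju_{\theta_j}$. Suppose that $\theta_1\ge X_n$ and that $\theta_j\in U_{x_j}$ for $2\le j\le k$. Then $h\ge\bar g/(1+1/n)$ on $(0,X_n]$, and $h(X_n)\ge m^{-2}u_{\theta_1}(X_n)$. Therefore
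$$\prod_{i\le n}h(X_i)\ge e^{-1}m^{-2}\,u_{\theta_1}(X_n)\prod_{i<n}\bar g(X_i).$$
This also holds when $\theta_1<X_n$, since the right side is then zero. Integrate over the atoms, and use (6) and Lemma 5. ∎

## 4. Proof of Theorem 1

Let $\Pi_t(df)=f(t)\,\Pi(df)/\pi(t)$ be the posterior given a single observation $t$. Let $B=\{f:H(f,f_0)\ge r\}$. When $X_n$ is the largest observation, Lemma 6 gives
$$\Pi(B\mid X)=\frac{\pi(X_n)}D\int_B\prod_{i<n}f(X_i)\,d\Pi_{X_n}\le n^{Cm}\int_B\prod_{i<n}\frac f{\bar g}(X_i)\,d\Pi_{X_n}.$$
By symmetry, and because a probability is at most its cube root,
$$E_0\Pi(B\mid X)\le n\,E_0\big[\Pi(B\mid X)^{1/3}\,\mathbf 1\{X_n=\max\nolimits_iX_i\}\big].$$
Insert the first bound into the second and drop the indicator. Then condition on $X_n$ and apply Lemma 4 with $\Lambda=\Pi_{X_n}$. This gives
$$E_0\Pi(B\mid X)\le n^{Cm}\exp\Big\{-\frac{n-1}3\Big(\frac{r^2}2-2\eta^2-4H^2(g,f_0)\Big)\Big\}.\tag{7}$$

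Under the hypotheses of Theorem 1, $\sqrt{f_0}$ is Lipschitz near each exponential endpoint. There are $o(m)$ long cells, each with $\omega_I=O(1/m)$. So (5) gives $H^2(g,f_0)\le9\eta^2$.

Take $m=\lceil1/\epsilon_n\rceil$. Then $\eta^2\le4M\epsilon_n^2$ and $m\log n\le2n\epsilon_n^2$. If $r$ is a large enough multiple of $\sqrt M\epsilon_n$, the right side of (7) is at most $e^{-n\epsilon_n^2}$. This bound is summable, so $\Pi(B\mid X)\to0$ almost surely. The $L_1$ statement follows from $\|f-f_0\|_1\le2H(f,f_0)$. ∎

## 5. The degenerate boundary case

This section proves Theorem 2. It is not needed for Theorem 1.

### 5.1 Proof of (a)

Take $m=\lceil n^{1/3}\rceil$. On a long cell near $1$, the density $f_0$ falls from some value $y'$ to some value $y$. Here $y'-y\le\lambda$, where $\lambda$ is a fixed multiple of $1/m$. Hence
$$\omega_I^2\le\frac{(y'-y)^2}{y'}\le\int_y^{y'}\min(1,\lambda/v)\,dv.$$
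These terms sum to $O(m^{-1}\log m)$. Long cells near $0$ are handled as before. So (5) gives $H^2(g,f_0)=O(\rho_n^2)$. Since $m\log n=O(n\rho_n^2)$, part (a) follows from (7). ∎

For (b) and (c) we need a version of the standard fact that events of very small prior probability stay negligible. Let $\mathbb P$ be the Bayesian joint law: draw $(p,\theta)$ from the prior, draw labels $z_1,\dots,z_n$ independently from $p$, and draw $X_i$ from $u_{\theta_{z_i}}$. Let $\mathcal E$ be an event invariant under permutations of the pairs $(z_i,X_i)$. We claim that
$$\sup_t\mathbb P(\mathcal E\mid X_n=t)\le\beta\quad\Longrightarrow\quad E_0\mathbb P(\mathcal E\mid X)\le\beta^{1/2}e^{O(n^{1/3}\log n)}.\tag{8}$$

Keep $m$ and $g$ as above. When $X_n$ is the largest observation, Lemma 6 gives
$$\mathbb P(\mathcal E\mid X)\le n^{Cm}\cdot\frac{\mathbb P(\mathcal E\mid X)\,D}{\pi(X_n)\prod_{i<n}f_0(X_i)}\cdot\prod_{i<n}\frac{f_0}{\bar g}(X_i).$$
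Under $\mathbb P$, the ratio $D/\pi(X_n)$ is the conditional density of the other observations given $X_n$. So the middle factor has $E_0$-mean at most $\beta$. By (4), the last factor has mean at most $e^{4nH^2(g,f_0)}$. Take square roots and use symmetry and Cauchy–Schwarz to obtain (8).

In applying (8), note that conditioning on $X_n$ affects only the atom $\theta_{z_n}$. The weights and labels keep their law, and given them the other atoms remain i.i.d. from $\alpha$.

### 5.2 Proof of (b)

Put
$$R=\sum_{j\le K}\min\{(1-\theta_j)^{-1},n^{1/4}\},\qquad \xi=\mathbb Ee^{1/(1-\theta_1)}<\infty.$$
Given $X_n$, the variable $e^R$ has mean at most $e^{n^{1/4}}\mathbb E\xi^K\le Ce^{n^{1/4}}$. We show that an accurate $f$ must have large $R$.

Let $l=\lfloor\frac14\log_2n\rfloor$. For $1\le i\le l$, let $k_i$ count the atoms $\theta_1,\dots,\theta_K$ in the interval $\{x:2^{-i}<1-x<2^{1-i}\}$. On this interval $f$ has at most $k_i+1$ constant pieces, while the squared slope of $\sqrt{f_0}$ is at least $2^{i-2}$. A piece of length $w$ therefore contributes at least $2^{i-2}w^3/12$ to $H^2(f,f_0)$. Using convexity twice,
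$$H^2(f,f_0)\ge\frac1{48}\sum_{i\le l}\frac1{(2^i(k_i+1))^2}\ge\frac{l^3}{48\,\big(\sum_{i\le l}2^i(k_i+1)\big)^2}\ge\frac{l^3}{192\,(R+n^{1/4})^2}.$$

So $H(f,f_0)\le c'\rho_n$ forces $R+n^{1/4}\ge(c_0/c')\,n^{1/3}\log n$, for an absolute constant $c_0>0$. By Markov's inequality, (8) applies to this event with
$$\beta=C\exp\{2n^{1/4}-(c_0/c')\,n^{1/3}\log n\}.$$
For small $c'$ the resulting bound is summable. ∎

### 5.3 Proof of (c)

We now absorb into the prior all observations near $1$. Take $m=\lceil1/\epsilon_n\rceil$, and let $\tau$ be a multiple of $1/m$ with $1-\tau\sim(\log n)^{-7/5}$. Put
$$T=\{i:X_i>\tau\},\qquad N=n-|T|,\qquad f^\tau=f\mathbf 1_{(0,\tau]}\Big/\int_0^\tau f.$$
Every $f\in\mathcal F$ has $\int_\tau^1f\le1-\tau$, so
$$\|f-f_0\|_1\le\|f^\tau-f_0^\tau\|_1+2\int_\tau^1|f-f_0|\le2H(f^\tau,f_0^\tau)+4\sqrt{1-\tau}\,H(f,f_0).$$
Also $\sqrt{1-\tau}\,\rho_n=o(\epsilon_n)$. By (a), it suffices to show that $\Pi(B\mid X)\to0$ almost surely, where $B=\{f:H(f^\tau,f_0^\tau)\ge r\}$ and $r$ is a large multiple of $\sqrt M\epsilon_n$.

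Construct $g$ as in §3, but with no long cells near $1$. Then $H^2(g,f_0)\le9\eta^2$. Put $\gamma=g(\tau)$, which tends to $0$, and $J'=(J\cap(0,\tau))\cup\{\tau\}$. Within $1/\log n$ of $1$ we have $\sqrt g=O((\log n)^{-1/2})$. So $J'$ has $O(m(\log n)^{-1/2})$ points there, each with $1/d(x)=O((\log n)^{7/5})$. They add $o(m\log n)$ to $\sum1/d(x)$, and thus (6) holds for $J'$.

**Step 1: few labels occur in $T$.** Let $\mathcal E$ be the event that $(z_i)_{i\in T}$ takes more than $m$ values. On $\mathcal E$, at least $m$ of the labels in use, other than $z_n$, have atoms above $\tau$. So (8) applies with
$$\beta=\big(n\,\alpha((\tau,1))\big)^m\le\exp\{-\tfrac12b'n^{1/3}(\log n)^{16/15}\}.$$
Hence $\mathbb P(\mathcal E\mid X)\to0$ almost surely. On the complement, Bayes' formula gives
$$\mathbb P(\mathcal E^c,f\in B\mid X)=\frac1D\,\mathbb E\Big[W\,\mathbf 1_B(f)\prod_{i\notin T}f^\tau(X_i)\Big],\qquad W=\Big(\int_0^\tau f\Big)^N\sum_z\prod_{i\in T}p_{z_i}u_{\theta_{z_i}}(X_i).\tag{9}$$
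The sum runs over maps $z:T\to\mathbb N$ with at most $m$ values.

**Step 2: an upper bound for $\mathbb EW$.** Let $h=\sum_{j=1}^mq_ju_{\theta_j}$, where $(q_0,\dots,q_m)$ ranges over the simplex. Put
$$w=1-\int_\tau^1h,\qquad\ell(h)=w^N\prod_{i\in T}h(X_i).$$
We claim that
$$\mathbb EW\le n^{3m}\,\mathbb E\max_h\ell(h).\tag{10}$$

Set $\lambda_i(\theta)=u_\theta(X_i)$ for $i\in T$, and $\lambda_i(\theta)=\int_0^\tau u_\theta$ otherwise. Let $\mu(S)=\mathbb E\prod_{i\in S}\lambda_i(\theta_1)$. Labels drawn from the prior partition $\{1,\dots,n\}$ into blocks. Expanding $W$ shows that $\mathbb EW$ is the mean of $\prod_{\text{blocks }S}\mu(S)$ times the indicator that at most $m$ blocks meet $T$. Blocks that miss $T$ have $\mu(S)\le1$. Therefore
$$\mathbb EW\le\sum_{(S_0,\dots,S_m)}\mathbb P(\text{every nonempty }S_j\text{ with }j\ge1\text{ is a block})\prod_{j\ge1}\mu(S_j).$$
The sum is over ordered partitions of $\{1,\dots,n\}$ into possibly empty sets, with $S_0\cap T=\emptyset$.

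By exchangeability, the probability depends only on the sizes $n_j=|S_j|$. In all, $n!/\prod_jn_j!$ ordered partitions have these sizes, and at most $n^m$ of the corresponding events can occur together. By (2), the probability is thus at most
$$n^m\frac{\prod_jn_j!}{n!}\le n^{3m}\int\prod_{j=0}^mq_j^{n_j}\,dq.$$
Summing gives
$$\mathbb EW\le n^{3m}\,\mathbb E\int\prod_{i\le n}\Big(q_0\mathbf 1\{i\notin T\}+\sum_{j=1}^mq_j\lambda_i(\theta_j)\Big)\,dq.$$
The integrand equals $\ell(h)$ and the simplex has volume at most $1$. This proves (10).

**Step 3: a good event.** Put $\nu=N/n$ and $\kappa=\sqrt\gamma\,m\log n$. Let $\Omega$ be the event that
$$\Big|\nu-\int_0^\tau f_0\Big|\le\eta\qquad\text{and}\qquad\#\{i:\tau<X_i\le x\}\le n\gamma(x-\tau)+\kappa\quad\text{for all }x>\tau.$$
By Hoeffding's inequality, the first condition fails with probability at most $2e^{-2n\eta^2}$.

If the second fails, then for some integer $j\in(\kappa,n]$ the interval $(\tau,\tau+(j-\kappa)/(n\gamma)]$ contains at least $j$ observations. Beyond $\tau$ we have $f_0\le(\sqrt\gamma-\eta)^2\le\gamma e^{-s}$, where $s=2\eta/\sqrt\gamma$. So this count is binomial with mean at most $(j-\kappa)e^{-s}$. By the exponential Markov inequality, it reaches $j$ with probability at most
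$$\exp\{-sj+(j-\kappa)(1-e^{-s})\}\le e^{-s\kappa}\le n^{-4}.$$
A union bound and Borel–Cantelli show that, almost surely, $\Omega$ holds for all large $n$.

Each $h$ from Step 2 is non-increasing, and $h\le1/\tau\le2$ beyond $\tau$. Also $\kappa\log(2/\gamma)\le m\log n$, since $\gamma\to0$. So on $\Omega$,
$$\sum_{i\in T}\log_+\frac{h(X_i)}\gamma=\int_\gamma^2\#\{i\in T:h(X_i)>y\}\,\frac{dy}y\le n\int_\tau^1(h-\gamma)_++m\log n.\tag{11}$$

**Step 4: a matching lower bound for $D$.** Let $\tilde h$ equal $g$ on $(0,\tau]$ and $\min(h,\gamma)$ on $(\tau,1]$. It is a nonnegative combination of $u_{\theta_1},\dots,u_{\theta_m}$ and the $u_x$ with $x\in J'$. Apply Lemma 5 with $k=m+|J'|$, placing one extra atom in each $U_x$ as in Lemma 6. This gives
$$D\ge n^{-Cm}\,\mathbb E\max_h\Big(\int\tilde h\Big)^{-n}\prod_{i\le n}\tilde h(X_i).$$

Put $G=\int_0^\tau g$, so that $1-\int\tilde h=w-G+\int_\tau^1(h-\gamma)_+$. On $\Omega$, by (11) and $x\le e^{x-1}$,
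$$\Big(\int\tilde h\Big)^{-n}\prod_{i\le n}\tilde h(X_i)\ge n^{-m}\,e^{n(w-G)}(G/w)^N\,\ell(h)\prod_{i\notin T}g^\tau(X_i).$$
The factor $e^{n(w-G)}(G/w)^N$ is smallest at $w=\nu$. There it is at least $e^{-n(\nu-G)^2/G}$, because $\log x\ge1-1/x$.

Now $G\ge1/2$ and $\int(g-f_0)\le(1+3\eta)^2-1\le7\eta$, so $|\nu-G|\le8\eta$ on $\Omega$. Also $n\eta^2\le4Mm\log n$. Together with (10), these bounds give
$$D\ge n^{-CMm}\,\mathbb EW\prod_{i\notin T}g^\tau(X_i)\qquad\text{on }\Omega.\tag{12}$$

**Step 5: conclusion.** Let $\Lambda$ be the law of $f^\tau$ under the prior reweighted by $W/\mathbb EW$. By (9) and (12), on $\Omega$,
$$\mathbb P(\mathcal E^c,f\in B\mid X)\le n^{CMm}\int_{H(f,f_0^\tau)\ge r}\prod_{i\notin T}\frac f{g^\tau}(X_i)\,d\Lambda(f).$$
Condition on $T$ and $(X_i)_{i\in T}$. This fixes $\Omega$ and $\Lambda$, and the other $N$ observations are i.i.d. from $f_0^\tau\le2M$. On $\Omega$ we have $N\ge n/2$.

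Take cube roots and apply Lemma 4 to $f_0^\tau$, with $2M$ in place of $M$. Use the majorant $g\mathbf 1_{(0,\tau]}/\int_0^\tau f_0$, whose squared distance $H^2$ from $f_0^\tau$ is at most $18\eta^2$. If $r$ is a large enough multiple of $\sqrt M\epsilon_n$, we obtain
$$E_0\big[\mathbf 1_\Omega\,\mathbb P(\mathcal E^c,f\in B\mid X)\big]\le e^{-n\epsilon_n^2}.$$
This is summable. With Steps 1 and 3, it proves (c). ∎

### 5.4 Why positivity of $\alpha$ is not enough

The density $\alpha$ in Theorem 2(b) is positive and is of polynomial order at $0$. So its behaviour at $1$ cannot be left unrestricted.

A lower bound is also needed in the interior. Let $f_0=u_{1/2}$, and suppose that $\alpha(\theta)\le\exp(-|\theta-\frac12|^{-8})$ in a punctured neighbourhood of $\frac12$. Put $\delta=n^{-1/4}$ and $B=\{f:\|f-f_0\|_1\le\delta/2\}$. By monotonicity, $f(\frac12-\delta)-f(\frac12+\delta)\ge1$ on $B$. This difference has prior mean at most $e^{-n^2}$, so $\Pi(B)\le e^{-n^2}$. Since $D\ge\mathbb E[f(\frac12)^n]\ge\pi(\frac12)^n$,
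$$E_0\Pi(B\mid X)\le\big(2/\pi(\tfrac12)\big)^ne^{-n^2}\to0.$$
The posterior therefore does not concentrate at the rate $\epsilon_n$.
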